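# The Optimal Trial for Generalizing Causal Survival Estimates

Claude

*Autonomous unpublished manuscript*

## Abstract

A trial generalizes poorly when parts of the target population are rarely recruited or are lost during follow-up. Recent diagnostics locate these subgroups, but they do not say which trial should be run instead or how precise it could be. We answer both questions for any number of visits and arbitrary time-varying covariates. An investigator with budget $b$ may use all data collected so far to choose whom to recruit, which treatment to assign, and how much to spend on retaining each participant at each visit. We show that the smallest achievable asymptotic variance is $V^*/b$, and we obtain $V^*$ and an optimal plan from a backward recursion in one scalar. If each visit can be made in only one way, the optimal sampling intensity is the square root of the running minimum of a Gittins index. With one visit, this is Neyman allocation. When retention probabilities are known, a single procedure attains $V^*$ under every distribution, without smoothness or rate conditions, and its confidence interval has guaranteed coverage at every budget. When they are estimated, a product-rate condition suffices for efficiency.

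## 1 Introduction

Decisions about a target population often rest on a trial that enrolled different people and did not keep all of them. Liu et al. (2026) showed that these two defects multiply in the variance of a generalized survival effect. Their diagnostic, TRACE, finds the subgroups and intervals responsible. In their job-training example it narrows the confidence interval by 60%, but it does so by removing 46% of the target sample. They name corrective methods, in particular adaptive design and targeted oversampling, as future work.

Correction is a dynamic problem. The value of keeping a participant today includes the option of seeing that participant later. That option depends on covariates not yet measured, on future dropout, and on later design decisions. Separate scores for each person-interval do not capture it. A full answer must also rule out gains from more elaborate schemes, such as using one participant's data to decide whether to follow another.

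We determine the best possible trial. The minimal variance per unit of budget is

$$V^*=\Big(\sqrt{c_0}\,\sigma+\mathbb E\big[\kappa^0(X)+\kappa^1(X)\big]\Big)^2,$$

where $c_0$ is the price of a target record, $\sigma^2$ is the variance of the conditional effect in the target, and $\kappa^a(x)$ is an explicitly computable price of learning about profile $x$ in arm $a$.

**Contributions.**

1. We derive the jointly optimal recruitment and retention plan (Theorem 1) and its closed form as an index rule (Theorem 2).
2. We prove that no adaptive trial and no estimator can improve on $V^*$ (Theorem 3).
3. We attain $V^*$ without knowing the distribution. With known retention probabilities, we also give an interval that is valid at every budget (Theorem 4).

## 2 Related Work

**Underrepresentation and trimming.** Crump et al. (2009), Parikh et al. (2025) and Liu et al. (2026) take the study as given and change the estimand to reduce variance. We keep the estimand and change the study.

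**Optimal and adaptive design.** Square-root allocation for one or two sampling phases goes back to Neyman (1934, 1938); see Wang et al. (2023) for a semiparametric treatment. Hahn et al. (2011), Kato et al. (2024) and Kawato (2026) learn efficient treatment or covariate allocations. Armstrong (2022) proves efficiency bounds over adaptive assignment and sampling rules, and our lower bound adapts his likelihood-expansion approach. These works do not solve for repeated, history-dependent retention decisions.

For many stages, Rhee and Glynn (2015) and Kahalé (2019) optimize a stopping distribution that is independent of the observed path. Corollary 1 below has the form of their solution. Mukherjee et al. (2022) and Mutný et al. (2023) optimize data collection in Markov decision processes. To our knowledge, the index formula for adaptive follow-up and the matching bounds on general history spaces are new.

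**Tools.** The index is due to Gittins (1979), and its running minimum is the prevailing charge of Weber (1992). Reducing monotone control to optimal stopping follows Karatzas and Shreve (1984) and Bank and El Karoui (2004). Our price inequality is in the spirit of Elfving (1952). The estimator is the augmented weighted estimator of Robins et al. (1995). The interval is that of Gaffke (2005), proved valid by Vlassis and Thomas (2026) and efficient for a fixed law by Ming et al. (2026).

## 3 Setup and Variance Decomposition

### 3.1 Data and Estimand

Baseline covariates $X$ have law $Q$ in the target. Under treatment $a\in\{0,1\}$, a person produces measurements $Z_1,\dots,Z_T$. Write $H_0=X$ and $H_t=(X,Z_1,\dots,Z_t)$, and let $P_t^a(\cdot\mid h)$ be the law of $Z_t$ given $H_{t-1}=h$. All spaces are standard Borel, and $P=(Q,\{P_t^a\})$ is unrestricted.

The outcome $Y\in[0,1]$ is a known function of $H_T$, such as survival to $T$ or rescaled restricted survival time. With $\mathbb E^a$ denoting expectation under arm $a$, define

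$$m_t^a=\mathbb E^a[Y\mid H_t],\qquad v_t^a=\operatorname{Var}^a(m_t^a\mid H_{t-1}),\qquad \tau(x)=m_0^1(x)-m_0^0(x).$$

The estimand is $\tau=\mathbb E_Q\,\tau(X)$, and $\sigma^2=\operatorname{Var}_Q\tau(X)$. We drop the index $a$ when the arm is fixed.

### 3.2 Available Actions

**A1.** *Sampling and recruitment.* An independent target record $X\sim Q$ costs $c_0$. Recruiting a participant with chosen covariates $x$ into arm $a$ costs $r^a(x)$. Participants evolve independently according to the kernels $P_t^a$.

**A2.** *Follow-up.* For a participant observed through history $H_{t-1}=h$, there are $J$ ways to attempt visit $t$. Option $j$ costs $c_{tj}^a(h)$ and reveals $Z_t$ with probability $\pi_{tj}^a(h)$, independently of the participant's future given $h$. Otherwise the participant is lost permanently. Option $0$ releases the participant and has $c_{t0}=\pi_{t0}=0$.

**A3.** *Bounds.* The prices $c_0$, $r^a$ and $c^a_{tj}$ for $j\ge1$ are known and lie in $[\underline c,\bar c]$, with $\underline c>0$. Also $\pi_{tj}^a\ge\underline\pi>0$ for $j\ge1$.

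A1 and A2 include the usual exchangeability assumptions for transport and censoring. The retention intervention of TRACE corresponds to a second option with $\pi=1$. Informative dropout that can be reversed by tracing (Frangakis and Rubin, 2001) is also covered: record dropout status in $Z_t$, set $\pi=1$, and let the next price depend on that status.

An *adaptive trial with budget $b$* takes these actions in any order and spends at most $b$. Each choice may depend on all earlier data and on independent randomization.

### 3.3 Variance Decomposition

A *plan* specifies, for each arm, a bounded recruitment intensity $w_0(x)\ge0$ and distributions $q_t(\cdot\mid h)$ on the options. It induces retention probabilities, expected visit costs and weights

$$p_t=\sum_jq_{tj}\pi_{tj},\qquad k_t=\sum_jq_{tj}c_{tj},\qquad w_t=w_{t-1}p_t.$$

With the convention $0/0=0$, its variance and cost at profile $x$ are

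$$\mathcal V(x)=\mathbb E\Big[\sum_{t=1}^T\frac{v_t}{w_t}\,\Big|\,x\Big],\qquad \mathcal C(x)=r(x)w_0(x)+\mathbb E\Big[\sum_{t=1}^Tw_{t-1}k_t\,\Big|\,x\Big].\tag{1}$$

One *unit* of the plan draws a target record $X$, recruits $N_a$ participants with these covariates into each arm, and follows them using $q$. Here $N_a$ is an independent randomized rounding of $w_0^a(X)$, with mean $w_0^a(X)$. Let $O_{it}^a$ indicate that visit $t$ of participant $i$ is observed. Given working regressions $\tilde m_t^a\in[0,1]$ with $\tilde m_T^a=Y$, the unit's score is

$$\xi=\sum_a(2a-1)\Big\{\tilde m_0^a(X)+\sum_{i\le N_a}\sum_{t=1}^T\frac{O_{it}^a}{w_{it}^a}\big(\tilde m_{it}^a-\tilde m_{i,t-1}^a\big)\Big\}.\tag{2}$$

**Lemma 1 (Variance decomposition).** *Suppose the weights are bounded away from zero. Then $\mathbb E\xi=\tau$, a unit has expected cost $c_0+\sum_a\mathbb E\,\mathcal C^a(X)$, and*

$$\operatorname{Var}\xi=\sigma^2+\sum_a\mathbb E\,\mathcal V^a(X)+\mathcal E,\qquad 0\le\mathcal E\le K\sum_{a,t}\mathbb E^a(\tilde m_t^a-m_t^a)^2,\tag{3}$$

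*where $K$ depends only on the bounds on the weights. Proof in Appendix A.*

In the notation of Liu et al. (2026), an existing trial has $w_t=\pi^a(X)\prod_{j<t}\pi_{C,j}^a(X)/\ell(X)$. With $\mathcal E=0$, (3) is then their efficiency bound, normalized per target record. A budget $b$ buys about $b/(\text{unit cost})$ units, so we minimize variance times cost.

## 4 The Optimal Plan

### 4.1 A recursion in one scalar

Fix an arm. If observing visit $t$ is worth $\rho$, then a participant awaiting that visit is worth

$$\phi_t(\rho,h)=\max_{0\le j\le J}\{\pi_{tj}(h)\rho-c_{tj}(h)\}.$$

The subdifferential $\partial\phi_t(\rho,h)$ consists of the retention probabilities obtained by mixing maximizing options.

Set $U_{T+1}=0$. For $t=T,\dots,1$ and $w>0$, define

$$R_t(w,h)=\frac{v_t(h)}{w^2}+\mathbb E[U_{t+1}(w,H_t)\mid H_{t-1}=h],\tag{4}$$

and let $R_t(0,h)$ be the limit as $w\downarrow0$. Then solve for $(\rho,p)$ and define $U_t$ by

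$$\rho=R_t(wp,h),\qquad p\in\partial\phi_t(\rho,h),\qquad U_t(w,h)=\phi_t(\rho,h).\tag{5}$$

The plan $d^*$ is built forward.

- Choose $w_0^*(x)$ to solve $U_1(w_0^*,x)=r(x)$. If $R_1(\cdot,x)\equiv0$, take $w_0^*=0$.
- At visit $t$, solve (5) with $w=w_{t-1}^*$ and call the solution $(\rho_t,p_t)$. Mix maximizing options to obtain retention probability $p_t$.
- Once the weight is zero, use option $0$ and set $\rho_t=0$.

**Theorem 1 (Optimal plan).** *Under A1–A3, the plan $d^*$ is well defined. For each arm and each $x$, its variance and cost in (1) have a common value $\kappa^a(x)$. Every plan with finite variance satisfies*

$$\mathcal V^a(x)\,\mathcal C^a(x)\ge\kappa^a(x)^2.$$

*Consequently,*

$$\inf_{\text{plans}}\Big(\sigma^2+\sum_a\mathbb E\,\mathcal V^a\Big)\Big(c_0+\sum_a\mathbb E\,\mathcal C^a\Big)=\Big(\sqrt{c_0}\,\sigma+\sum_a\mathbb E\,\kappa^a(X)\Big)^2=:V^*.\tag{6}$$

*If $\sigma>0$, the infimum is attained by multiplying $w_0^*$ by $\sqrt{c_0}/\sigma$. Proof in Appendix B.*

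### 4.2 The index formula

Suppose $J=1$, so the only choice at each visit is whether to attempt it. Let $\Pi_t=\prod_{s\le t}\pi_s$, with $\Pi_0=1$, and adjust for natural attrition by setting

$$\tilde v_t=v_t/\Pi_t,\qquad \tilde c_t=c_t\Pi_{t-1}+r(X)\mathbf 1\{t=1\}.$$

Define the index

$$\gamma_s(h)=\sup_{\nu}\frac{\mathbb E\big[\sum_{t=s}^{\nu}\tilde v_t\mid H_{s-1}=h\big]}{\mathbb E\big[\sum_{t=s}^{\nu}\tilde c_t\mid H_{s-1}=h\big]},$$

where $\nu$ ranges over stopping times of $(H_t)$ with $s\le\nu\le T$. This is the highest rate at which further follow-up can resolve variance per unit of cost.

**Theorem 2 (Index formula).** *Suppose $J=1$, and let*

$$g_t=\min_{s\le t}\sqrt{\gamma_s(H_{s-1})}.$$

*It is optimal to recruit with intensity $g_1$, attempt the first visit, and attempt visit $t\ge2$ with probability $g_t/g_{t-1}$. Moreover,*

$$\kappa(x)=\mathbb E\Big[\sum_{t=1}^T\tilde c_t\,\min_{s\le t}\sqrt{\gamma_s}\ \Big|\ x\Big].$$

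*Proof in Appendix C.*

Thus a participant is deliberately released only when the index reaches a new minimum. For $T=1$ and $\pi=1$, the intensity is $\sqrt{v_1/(r+c_1)}$, which is Neyman allocation.

### 4.3 Reading the optimum

The solution gives a design counterpart to each of TRACE's three questions.

(i) **Which.** Profile $x$ contributes $\kappa^0(x)+\kappa^1(x)$ additively to $\sqrt{V^*}$. Arm $a$ should have covariate law proportional to $w_0^{*a}(x)Q(dx)$, which generally differs from the target law.

(ii) **Why.** Recruitment and retention multiply in the variance, but they add in the optimal cost:
$$\kappa(x)=r(x)w_0^*(x)+\mathbb E\Big[\sum_tw_{t-1}^*k_t\,\Big|\,x\Big].$$

(iii) **When.** An intensive option $(\pi',c')$ is preferred to a routine option $(\pi,c)$, where $\pi'>\pi$, exactly when $\rho_t>(c'-c)/(\pi'-\pi)$.

## 5 Optimality among Adaptive Trials

### 5.1 Lower bound

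Plans treat participants separately. The next theorem shows that arbitrary dependence between decisions gains nothing. It holds when the retention probabilities are known, and hence also when they are not.

**Theorem 3 (No adaptive trial does better).** *Assume A1–A3 and fix $P$.*

*(a) For every $b$ and every adaptive trial with budget $b$, any estimator that is unbiased throughout the model has variance at least $V^*/b$ under $P$.*

*(b) For each $0\le V<V^*$ there is a submodel $\{P_\theta\}$, with bounded scores and $P_0=P$, such that every sequence of adaptive trials and estimators satisfies*

$$\lim_{M\to\infty}\liminf_{b\to\infty}\sup_{|u|\le M}\mathbb E_{u/\sqrt b}\,\mathcal L\Big(\sqrt b\,\{\hat\tau_b-\tau(P_{u/\sqrt b})\}\Big)\ge\mathbb E\,\mathcal L(\sqrt V\,G).$$

*Here $G$ is standard normal, and $\mathcal L\ge0$ is any lower semicontinuous nondecreasing function of absolute error. Proof in Appendix D.*

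### 5.2 Attaining the bound

A *candidate* is a plan with weights bounded away from zero, together with working regressions. Candidate $i$ has a known constant $L_i\ge2$ that bounds $|\xi|$, the cost of a unit, $w_0+1$ and all $1/w_t$. Appendix E gives a fixed countable list of candidates that works for every $P$. The procedure is as follows.

1. **Pilot.** Among the first $\lfloor\log b\rfloor$ candidates, keep those with $L_i\le\log b$. Run $\lceil\sqrt b\rceil$ units of each. Select the one that minimizes the sample variance of $\xi$ times the mean unit cost. Let $\hat C$ be its mean cost and $L$ its bound.

2. **Main stage.** Put $b'=b-\lceil\sqrt b\rceil\log^2b$. Run $n=\lfloor b'/(\hat C+2b^{-1/5})\rfloor$ new units of the selected candidate, stopping if the next action would take this stage's spending above $b'$. Let $\hat\tau$ be the mean score, counting unfinished units as zero.

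3. **Interval.** Let $(D_0,\dots,D_n)\sim\operatorname{Dirichlet}(1,\dots,1)$. The lower limit is the $\alpha/2$ quantile of $-LD_0+\sum_kD_k\xi_k$, with unfinished scores set to $-L$. The upper limit is the $1-\alpha/2$ quantile of $LD_0+\sum_kD_k\xi_k$, with unfinished scores set to $L$.

If no candidate is eligible, or if $b'\le0$ or $n=0$, report $[-1,1]$.

**Theorem 4 (Attainment).** *Assume A1–A3. The procedure never exceeds its budget.*

*(a) Suppose the retention probabilities are known. For every $P$ and every $b$, the interval covers $\tau$ with probability at least $1-\alpha$. For every $P$ with $V^*>0$,*

$$\sqrt b\,(\hat\tau-\tau)\rightsquigarrow\mathcal N(0,V^*),\qquad \sqrt b\times\text{length}\to_p2z_{1-\alpha/2}\sqrt{V^*}.\tag{7}$$

*These limits also hold along the local submodels of Theorem 3, with $\tau$ replaced by its local value.*

*(b) Suppose instead that an independent sample of cost $o(b)$, charged to the budget, gives estimates $\hat\pi\in[\underline\pi,1]$ and $\hat m\in[0,1]$, with $\hat m_T=Y$. Use them in the score of every candidate. Assume that, for some $\epsilon>0$,*

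$$\|\hat\pi-\pi\|=O_p(b^{-\epsilon}),\qquad\|\hat m-m\|=o_p(1),\qquad\|\hat\pi-\pi\|\,\|\hat m-m\|=o_p(b^{-1/2}),$$

*where the norms are maxima of $L^2$ norms over arms, visits and options. If $V^*>0$, then (7) holds under $P$ and the interval has asymptotic coverage $1-\alpha$. Proof in Appendix E.*

If histories take finitely many values, empirical frequencies from a sample of cost $b^{2/3}$ meet the conditions of (b).

## 6 Examples

**Example 1: Baseline covariates only.** In the model of Liu et al. (2026), $Z_t$ is the survival indicator and $Y=Z_T$. Fix an arm and a profile, take $J=1$, and let $S_t>0$ be the survival function. Along the event-free path, put

$$\bar v_t=\frac{S_T^2}{\Pi_t}\Big(\frac1{S_t}-\frac1{S_{t-1}}\Big),\qquad\bar c_t=S_{t-1}\tilde c_t.$$

**Corollary 1.** *For event-free participants, $g_t^2$ is the slope at step $t$ of the least concave majorant of the points $\big(\sum_{s\le u}\bar c_s,\sum_{s\le u}\bar v_s\big)$, $u=0,\dots,T$. Proof in Appendix C.*

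**Example 2: Interim measurements can save a factor of order $T$.** Let $T\ge2$, let all prices equal one, and let $\pi=1$. The first visit reveals a marker with prevalence $1/T$. Unmarked people never have the event. Marked people have it in the last interval with probability $1/2$.

Following only marked people after the first visit, with $w_0=1$, gives $\mathcal V\le1/(2T)$ and $\mathcal C\le3$. A plan that ignores the marker has $\mathcal V\ge1/(4Tw_T)$ and $\mathcal C\ge Tw_T$. It is therefore worse by a factor of at least $T/6$.

**Example 3: Retention effort can be most valuable late.** Suppose $v_t=0$ for $t<T$ and $v_T=v>0$. Every visit offers a routine option $(\pi,c)$ with $\pi<1$ and an intensive option $(1,c')$. Equations (4) and (5) give

$$\rho_0:=r,\qquad\rho_t=\min\{(\rho_{t-1}+c)/\pi,\ \rho_{t-1}+c'\},\qquad\kappa^2=v\rho_T.$$

Because $\rho_t$ increases, the intensive option is used on a final stretch of visits, although routine dropout is the same at every visit. Routine follow-up alone gives $\kappa^2\ge vr\pi^{-T}$. The optimal plan gives $\kappa^2\le v(r+Tc')$.

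## 7 Discussion

The precision available for a generalized survival effect is determined by the prices of recruitment and retention and by how uncertainty resolves over time. Theorems 1 and 2 compute that precision. Theorems 3 and 4 show that it is the exact first-order limit for adaptive trials.

**Limitations, future work, and broader impacts.** Attainment assumes that participants can be recruited at chosen covariate values. If recruitment is more restricted, the lower bound remains valid but may not be sharp. Finite-sample coverage requires known retention probabilities. The universal candidate list proves that learning the design has no first-order cost, but it comes with no convergence rate. In practice one would add candidates obtained by applying (4) and (5) to fitted models. We report no simulations, and continuous time and time-varying treatments remain to be treated. Finally, the objective concerns one average effect. Safety monitoring, subgroup estimation and obligations to participants may require follow-up that this objective would not buy.

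## Appendix A: Proof of Lemma 1

Put $\delta_t=\tilde m_t-m_t$, so that $\delta_T=0$, and put $O_{i0}=1$. Summation by parts rewrites the braces in (2) as

$$m_0+\delta_0\Big(1-\frac N{w_0}\Big)+\sum_{i\le N}\sum_{t=1}^T\Big[\delta_{i,t-1}\Big(\frac{O_{i,t-1}}{w_{i,t-1}}-\frac{O_{it}}{w_{it}}\Big)+\frac{O_{it}}{w_{it}}(m_{it}-m_{i,t-1})\Big].$$

Reveal $X$, then $N_0$ and $N_1$, and then each participant's $O_1,Z_1,O_2,Z_2,\dots$ in order. Every term after $m_0$ is a martingale difference at its own step. Hence $\mathbb E\xi=\tau$, and the terms are orthogonal.

The $m_0$ terms of the two arms together contribute $\sigma^2$. A recruited participant is observed at visit $t$ with probability $w_t/w_0$ given the path, and $\mathbb E[N\mid X]=w_0$. The last terms therefore contribute $\mathbb E\sum_tv_t/w_t$. The terms containing $\delta$ contribute $\mathcal E$ and obey the stated bound. The same counting gives the expected cost. ∎

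## Appendix B: Proof of Theorem 1

**Step 1: The recursion is well defined.** We show by backward induction that, as functions of $w>0$, both $R_t(\cdot,h)$ and $U_t(\cdot,h)$ are:

- continuous and nonincreasing;
- bounded by $K_t/w^2$, uniformly in $h$;
- either both identically zero, or both divergent as $w\downarrow0$.

If $U_{t+1}$ has these properties, then so does $R_t$, by dominated and monotone convergence.

Fix $w>0$. Complete the graph of $\partial\phi_t$ over $\rho\ge0$ to a continuous monotone curve of points $(\rho,p)$. It starts at $(0,0)$, and eventually $p=\max_j\pi_{tj}$ while $\rho\to\infty$. Along this curve, $R_t(wp,h)-\rho$ is continuous with values in $(-\infty,\infty]$. It starts nonnegative and tends to $-\infty$, so (5) has a solution.

If two solutions had $\rho<\rho'$, then $p\le p'$ and so $\rho=R_t(wp,h)\ge R_t(wp',h)=\rho'$, a contradiction. Thus $\rho$ is unique. The same comparison shows that $\rho$ is nonincreasing in $w$.

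If $\phi_t(\rho,h)>0$, then option $0$ is not a maximizer, and so $p\ge\underline\pi$. This happens in particular when $\rho>\bar c/\underline\pi$. Therefore

$$\rho\le\max\{\bar c/\underline\pi,\ R_t(\underline\pi w,h)\},\qquad \underline\pi R_t(w,h)-\bar c\le U_t(w,h)\le R_t(\underline\pi w,h),$$

where the lower bound uses $\rho=R_t(wp,h)\ge R_t(w,h)$. Limits of solutions are solutions, so local boundedness and uniqueness make $\rho$, and hence $U_t$, continuous in $w$. The displayed bounds give the other two properties.

The intermediate value theorem now gives $w_0^*$. Taking the smallest solution for $p$ and for $w_0^*$, and mixing the maximizers with smallest and largest $\pi_{tj}$, makes all choices measurable.

The weight first becomes zero only at a history where the relevant $R_t$ vanishes identically. There $v_t=0$, and $R_{t+1}\equiv0$ almost surely. Thus $v_t=0$ almost surely on $\{w_t^*=0\}$.

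**Step 2: Prices.** Put $\lambda_t=v_t/(w_t^*)^2$ when $w_t^*>0$, and $\lambda_t=0$ otherwise. Put $U_t^*=\phi_t(\rho_t,H_{t-1})$ and $U_{T+1}^*=0$. By construction, at every history,

$$\rho_t=\lambda_t+\mathbb E[U_{t+1}^*\mid H_{t-1}],\qquad U_t^*\ge\pi_{tj}\rho_t-c_{tj}\ \text{ for all }j,\qquad U_1^*\le r.\tag{8}$$

The second relation is an equality for the options used by $d^*$. The third is an equality when $w_0^*>0$. All these quantities are integrable given $x$, because

$$\mathbb E\,U_{t+1}^*\le\mathbb E\,\rho_t\le(\mathbb E\,U_t^*+\bar c)/\underline\pi.$$

**Step 3: Comparison with any plan.** Average the second relation in (8) over the plan's $q_t$, and multiply by $w_{t-1}$. Since $w_t$ is determined by $H_{t-1}$, taking expectations given $x$ yields

$$\mathbb E[w_t\lambda_t]\le\mathbb E[w_{t-1}k_t]+\mathbb E[w_{t-1}U_t^*]-\mathbb E[w_tU_{t+1}^*].$$

Summing over $t$ and using $U_1^*\le r$ gives $\mathbb E\sum_tw_t\lambda_t\le\mathcal C(x)$, with equality for $d^*$. For $d^*$ the left side equals $\mathcal V(x)$, so its variance and cost have a common value $\kappa(x)$. For any plan with finite variance, Cauchy–Schwarz gives

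$$\kappa(x)=\mathbb E\sum_t\sqrt{v_t\lambda_t}\le\Big(\mathbb E\sum_t\frac{v_t}{w_t}\Big)^{1/2}\Big(\mathbb E\sum_tw_t\lambda_t\Big)^{1/2}\le\sqrt{\mathcal V(x)\,\mathcal C(x)}.$$

Comparison with the plan that has $w_0=1$ and always uses option $1$ shows that $\kappa$ is bounded. So is $w_0^*\le\kappa/\underline c$.

**Step 4: Assembly.** Cauchy–Schwarz over arms, profiles and the target term gives "$\ge$" in (6). Write $\bar\kappa=\sum_a\mathbb E\,\kappa^a(X)$. Multiplying $w_0^*$ by $\beta>0$ makes the product in (6) equal to

$$(\sigma^2+\bar\kappa/\beta)(c_0+\beta\bar\kappa).$$

This is $V^*$ at $\beta=\sqrt{c_0}/\sigma$ if $\sigma>0$. If $\sigma=0$, it tends to $V^*$ as $\beta\to\infty$. ∎

## Appendix C: Proofs of Theorem 2 and Corollary 1

Work conditionally on $x$. When $J=1$, a plan corresponds to a nonincreasing sequence $f_t=w_t/\Pi_t$, with $f_t$ determined by $H_{t-1}$, and an intensity $w_0\ge f_1$. Taking $w_0=f_1$ is cheapest, and then

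$$\mathcal V+\mathcal C=\mathbb E\sum_t(\tilde v_t/f_t+\tilde c_tf_t).$$

For $v,c,f\ge0$,

$$v/f+cf=\int_0^\infty\big[c\,\mathbf 1\{f>u\}+vu^{-2}\mathbf 1\{f\le u\}\big]\,du.$$

The count $\nu_u=\#\{t:f_t>u\}$ is a stopping time. By Tonelli's theorem,

$$\mathcal V+\mathcal C=\int_0^\infty\Big\{u^{-2}\,\mathbb E\sum_t\tilde v_t-\mathbb E\sum_{t\le\nu_u}(u^{-2}\tilde v_t-\tilde c_t)\Big\}\,du.\tag{9}$$

For fixed $u$, minimizing the integrand is a finite-horizon optimal stopping problem. Set $A_{T+1}=0$ and

$$A_s(u)=u^{-2}\tilde v_s-\tilde c_s+\mathbb E[A_{s+1}(u)^+\mid H_{s-1}].$$

By backward induction, $A_s(u)$ is the largest conditional expectation of $\sum_{t=s}^\nu(u^{-2}\tilde v_t-\tilde c_t)$ over stopping times $\nu\ge s$, and it is optimal to continue while $A_s(u)>0$.

Now $A_s(u)>0$ if and only if $\gamma_s>u^2$. The optimal rule therefore makes exactly the visits with $g_t>u$. Hence $f=g$ minimizes the integrand of (9) for every $u$ at once.

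By Theorem 1, the minimum of $\mathcal V+\mathcal C$ is $2\kappa$, and $\mathcal V\mathcal C\ge\kappa^2$. So $g$ has $\mathcal V=\mathcal C=\kappa$, which proves Theorem 2. ∎

For Corollary 1, $m_t=Z_tS_T/S_t$ gives $\mathbb E\,\tilde v_t=\bar v_t$. Visits after an event add cost and resolve no variance. Hence, for an event-free participant,

$$\gamma_s=\max_{u\ge s}\frac{\sum_{t=s}^u\bar v_t}{\sum_{t=s}^u\bar c_t}.$$

If $s-1$ is a vertex of the concave majorant, this is the slope of the next segment. If $s-1$ lies inside a segment, it is at least that segment's slope. The slopes are nonincreasing, so the running minimum is the slope of the current segment. ∎

## Appendix D: Proof of Theorem 3

**Step 1: A least favorable submodel.** Fix $\epsilon>0$ and define bounded, conditionally centered scores

$$s_0=\sqrt{c_0}\,\frac{\tau(X)-\tau}{\sigma},\qquad s_t^a=(2a-1)\,\mathbf 1\{w_t^{*a}\ge\epsilon\}\,\frac{m_t^a-m_{t-1}^a}{w_t^{*a}},$$

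with $s_0=0$ if $\sigma=0$. For small $|\theta|$, define $P_\theta$ by multiplying $Q$ by $1+\theta s_0$ and each kernel $P_t^a$ by $1+\theta s_t^a$. Retention probabilities are unchanged. Then $\tau(P_\theta)$ is a polynomial in $\theta$, whose derivative at zero is

$$\dot\tau_\epsilon=\sqrt{c_0}\,\sigma+\sum_{a,t}\mathbb E^a\Big[\mathbf 1\{w_t^{*a}\ge\epsilon\}\frac{v_t^a}{w_t^{*a}}\Big]\ \uparrow\ \sqrt{V^*}\quad\text{as }\epsilon\downarrow0.$$

**Step 2: Information cannot exceed spending.** The conditional variance of $s_t$ is $\bar\lambda_t=\lambda_t\mathbf 1\{w_t^*\ge\epsilon\}$, which is bounded. Define bounded functions by $\bar U_{T+1}=0$ and

$$\bar U_t(h)=\phi_t\big(\bar\lambda_t(h)+\mathbb E[\bar U_{t+1}\mid h],\,h\big).$$

By (8) and backward induction, $0\le\bar U_t\le U_t^*$. In particular, $\bar U_1\le r$.

An adaptive trial takes at most $b/\underline c$ paid actions. Let $\zeta_k$ be the score of the observation produced by action $k$, or zero if there is none. Let $\iota_k$ be its conditional variance given the past and the chosen action. Let $\Phi_k$ be the sum of $\bar U_t(H_{t-1})$ over participants who, after action $k$, still await a visit $t$. Under $P$, with the same conditioning,

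$$\iota_k+\mathbb E[\Phi_k-\Phi_{k-1}\mid\text{past, action}]\le\text{price of action }k.\tag{10}$$

There are three cases to check.

- For a target record, the left side is $\operatorname{Var}s_0\le c_0$.
- For a recruitment, it is $\bar U_1(x)\le r(x)$.
- For a visit using option $j$, it is $\pi_{tj}(\bar\lambda_t+\mathbb E[\bar U_{t+1}\mid h])-\bar U_t(h)$, which is at most $c_{tj}$ by the definition of $\phi_t$.

Releasing a participant can only lower $\Phi$. Also $\Phi$ starts at zero, stays nonnegative, and changes by a bounded amount at each paid action. Summing (10) bounds $\sum_k\iota_k$ by $b$ plus a martingale with $O(b)$ bounded increments. Thus

$$\mathbb E\sum_k\iota_k\le b,\qquad\sum_k\iota_k\le b+O_p(\sqrt b).\tag{11}$$

**Step 3: Part (a).** The rules for choosing actions do not depend on $\theta$, so the likelihood ratio of the whole trial is $\prod_k(1+\theta\zeta_k)$. This is a polynomial in $\theta$ with bounded coefficients. Differentiating the unbiasedness identity gives

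$$\dot\tau_\epsilon=\mathbb E\Big[(\hat\tau-\tau)\sum_k\zeta_k\Big].$$

Cauchy–Schwarz and (11) give $\dot\tau_\epsilon^2\le b\operatorname{Var}\hat\tau$. Let $\epsilon\downarrow0$.

**Step 4: Part (b).** After the trial, give the statistician $\lceil(b-\sum_k\iota_k)^+\rceil$ additional independent signs with mean $\theta$. Extra data cannot increase the minimax risk. Treat these signs as further $\zeta_k$, each with $\iota_k=1$. By (11), the enlarged sum satisfies $b^{-1}\sum_k\iota_k\to_p1$.

There are $O(b)$ bounded martingale differences $\zeta_k$. Hence $\sum_k(\zeta_k^2-\iota_k)=O_p(\sqrt b)$, and the martingale central limit theorem gives $\Delta_b=b^{-1/2}\sum_k\zeta_k\rightsquigarrow\mathcal N(0,1)$. A Taylor expansion yields

$$\log\prod_k(1+u\zeta_k/\sqrt b)=u\Delta_b-u^2/2+o_p(1).$$

We apply the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). It states that, under this expansion and $\sqrt b\{\tau(P_{u/\sqrt b})-\tau\}\to u\dot\tau_\epsilon$, the local minimax risk in (b) is at least $\mathbb E\,\mathcal L(\dot\tau_\epsilon G)$. Choose $\epsilon$ so that $\dot\tau_\epsilon^2\ge V$. ∎

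## Appendix E: Proof of Theorem 4

**Step 1: A universal list.** Fix a countable generating algebra on each history space. List all candidates for which $w_0$, the $q_t$, and the $\tilde m_t$ with $t<T$ are rational-valued simple functions on these algebras, with $w_0>0$ and $q_{t1}>0$. Let $\Sigma_i$ and $C_i$ be the score variance and expected unit cost of candidate $i$. We claim that, for every $P$,

$$\inf_i\Sigma_iC_i=V^*.\tag{12}$$

The inequality "$\ge$" follows from Lemma 1 and Theorem 1.

For the reverse, choose $\beta$ as in Appendix B, Step 4, so that the product is arbitrarily close to $V^*$. Recruit with intensity $\beta w_0^*+\eta$. At each visit, use option $1$ with probability $\eta$ and follow $d^*$ otherwise. The resulting weights are bounded away from zero and are at least $(1-\eta)^T\beta w_t^*$. Thus $\mathcal V\le(1-\eta)^{-T}\kappa/\beta$. By bounded convergence, $\mathbb E\,\mathcal C\to\beta\,\mathbb E\,\kappa$ as $\eta\downarrow0$.

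Fix a small $\eta$. Rational simple functions on a generating algebra are dense in $L^2$ of every probability measure. We can therefore approximate this plan and the true regressions by listed candidates, keeping the weights within fixed positive bounds. Lemma 1 and bounded convergence prove (12).

**Step 2: The pilot.** The pilot costs at most $\lceil\sqrt b\rceil\log^2b=o(b)$, so the procedure respects the budget. Scores and unit costs are bounded by $\log b$. By Hoeffding's inequality and a union bound, with probability tending to one, every estimated $\Sigma_i$ and $C_i$ is within $b^{-1/5}$ of its true value.

Every fixed candidate is eventually eligible. By (12), the variance $\Sigma$ and cost $C$ of the selected candidate satisfy

$$\Sigma C\to_pV^*,\qquad c_0\le C\le\log b,\qquad nC/b\to_p1.$$

On the same event, the expected cost of the $n$ main-stage units is at most $b'-nb^{-1/5}$, and its standard deviation is at most $\sqrt n\log b$. By Chebyshev's inequality, all units finish with probability tending to one.

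**Step 3: The estimator.** Imagine completing any unfinished units. Given the pilot, the $n$ complete scores are i.i.d., have mean $\tau$, and are bounded by $L\le\log b$. Since $V^*>0$, the quantity $n\Sigma$ is at least of order $b/\log^2b$ in probability. Hence $L/\sqrt{n\Sigma}\to_p0$. The Berry–Esseen theorem and $b\Sigma/n\to_pV^*$ give the first limit in (7).

**Step 4: Coverage.** Vlassis and Thomas (2026, Theorem 1) prove the following. If $W_1,\dots,W_n$ are independent, nonnegative and have means at most one, then $\Pr_D(\sum_{k\ge1}D_kW_k\le1)$ is at most $\alpha'$ with probability at most $\alpha'$, for every $\alpha'\in[0,1]$.

Condition on the pilot. Apply this result with $\alpha'=\alpha/2$ to $W_k=(L+\xi_k)/(L+\tau)$, and then to $W_k=(L-\xi_k)/(L-\tau)$. Each limit computed from the complete scores fails with probability at most $\alpha/2$. Replacing unfinished scores by $\mp L$ only widens the interval. This proves coverage for every $b$.

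**Step 5: Length.** Let $\bar\xi$ and $s^2$ be the sample mean and variance. Chebyshev's inequality gives $s^2/\Sigma\to_p1$. Write $D_k=E_k/\sum_lE_l$, with independent unit exponentials $E_k$. Put $\xi_0=\pm L$ and $y=\bar\xi+us/\sqrt n$ for fixed $u$. Then

$$\Pr_D\Big(\sum_{k=0}^nD_k\xi_k\le y\Big)=\Pr_E\Big(\sum_{k=0}^nE_k(\xi_k-y)\le0\Big).$$

The last sum has mean $-us\sqrt n+O(L)$, variance $ns^2+O(L^2)$, and coefficients of size $O(L)=o_p(s\sqrt n)$. By Berry–Esseen, the probability tends to $\Pr(G\le u)$. The endpoints are therefore

$$\bar\xi\pm\{z_{1-\alpha/2}+o_p(1)\}\,s/\sqrt n,$$

which proves the second limit in (7).

Under $P_{u/\sqrt b}$, the law of a unit of any eligible candidate changes by $O(\log b/\sqrt b)$ in total variation. So all the products $\Sigma_iC_i$ change by $o(1)$, uniformly. Steps 2, 3 and 5 then apply unchanged, which completes (a).

**Step 6: Estimated retention probabilities.** Deduct the cost of the independent sample from $b$, which does not affect first-order limits, and condition on that sample. Choose the constants $L_i$ to be valid for all retention probabilities in $[\underline\pi,1]$.

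Let $\hat w_t$ be the weights computed from $\hat\pi$. Put $e_t=w_t/\hat w_t$ and $\delta_t=\hat m_t-m_t$. Here $e_0=1$, $\delta_T=0$, and $e_t$ is determined by $H_{t-1}$. The bias in one arm is

$$\mathbb E\Big[\delta_0+\sum_te_t(\delta_t-\delta_{t-1})\Big]=-\sum_t\mathbb E[(e_t-e_{t-1})\,\delta_{t-1}].$$

For every candidate,

$$|e_t-e_{t-1}|\le\underline\pi^{-T}\max_j|\hat\pi_{tj}-\pi_{tj}|.$$

By Cauchy–Schwarz, the bias is $o_p(b^{-1/2})$, uniformly over candidates.

Replacing $\hat w$ by $w$ changes each eligible score in $L^2$ by at most a fixed power of $\log b$ times $\|\hat\pi-\pi\|$. It therefore changes all the products $\Sigma_iC_i$ by $o_p(1)$, uniformly. With the true weights, each product is at least $V^*$. For each fixed plan, the term $\mathcal E$ in (3) tends to zero, because $\hat m$ is consistent. By the approximation in Step 1, the smallest eligible product tends to $V^*$ in probability.

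Steps 2, 3 and 5 now apply with the center shifted by $o_p(b^{-1/2})$. They give (7) and asymptotic coverage $1-\alpha$. ∎
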